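\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}

\def\cR{\mathcal{R}}
\def\cS{\mathcal{S}}
\def\cT{\mathcal{T}}
\def\cL{\mathcal{L}}
\def\cV{\mathcal{V}}
\def\cD{\mathcal{D}}
\def\ee{\varepsilon}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\Int}{int}
\renewcommand{\labelenumi}{(\roman{enumi})}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]

\begin{document}

\title{Robust chaos with and without attractors:\\ Sturmian orbits and a spectral decomposition.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Banerjee, Yorke, and Grebogi identified an open set $\cR \subset \mathbb{R}^4$ of parameter values at which the two-dimensional border-collision normal form has robust chaos. Throughout $\cR$ the map is known to have an attracting set on which tangent vectors expand. We ask whether it has an attractor, that is, an attracting set containing no smaller one, and prove that this fails on a subset of $\cR$ of Hausdorff dimension exactly three. We first use Sturmian orbits to construct maps with no attractor and infinitely many chain classes. These exist for every pair of determinants that occurs in $\cR$, and in the Lozi family. We then show that, outside a closed set of dimension three, the non-wandering set has a finite spectral decomposition and every attracting set contains an attractor that is chaotic in the sense of Devaney and persists as parameters are varied.
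\end{abstract}

\section{Introduction}
\label{sec:intro}

Piecewise-smooth maps can remain chaotic over open sets of parameter values. To establish such robust chaos one usually finds a trapping region and shows that tangent vectors expand inside it. The forward images of the trapping region intersect in an attracting set, but this set may consist of many dynamically unrelated parts. The object one really wants is an attractor: an attracting set that cannot be reduced any further. This paper concerns the gap between these two notions.

We study the two-dimensional border-collision normal form \cite{NuYo92},
\begin{equation}
f(x,y) = \begin{cases} f_L(x,y), & x \le 0, \\ f_R(x,y), & x \ge 0, \end{cases}
\qquad
f_J(x,y) = \begin{bmatrix} \tau_J & 1 \\ -\delta_J & 0 \end{bmatrix}
\begin{bmatrix} x \\ y \end{bmatrix} + \begin{bmatrix} 1 \\ 0 \end{bmatrix},
\label{eq:f}
\end{equation}
with parameters $\xi = (\tau_L,\delta_L,\tau_R,\delta_R)$. The Lozi family is the case $\tau_L = -\tau_R$, $\delta_L = \delta_R$. For an open set of orientation-reversing Lozi maps, Misiurewicz \cite{Mi80} proved that there is a transitive attracting set. Banerjee, Yorke, and Grebogi \cite{BaYo98} argued that \eqref{eq:f} has a chaotic attractor throughout a region $\cR$ in which it preserves orientation.

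Glendinning and Simpson \cite{GlSi19} proved that for all $\xi \in \cR$ there is an attracting set on which tangent vectors expand. Under further conditions they obtained transitivity on the closure $\Lambda$ of the unstable manifold of a fixed point, and they observed numerically that their attracting set can be larger than $\Lambda$. Ghosh and Simpson used renormalisation to describe Milnor attractors in $\cR$ \cite{GhSi22a} and verified Devaney chaos on $\Lambda$ in a subregion \cite{GhSi22b}, but left open whether $\Lambda$ is an attracting set. This is known in certain open sets where the determinants are small and the map is near a homoclinic tangency, by work of Cao and Liu \cite{CaLi98} and Kucharski \cite{Ku22,Ku26}. Kucharski \cite{Ku26} also asks whether there are parameter regions in which $\Lambda$ is a chaotic attractor that, with the fixed points, does not exhaust the non-wandering set.

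The natural strengthening of \cite{GlSi19} is that $f$ has a chaotic attractor for every $\xi \in \cR$. We show that this is false, and that it is true outside a closed set of codimension one, with no further conditions on eigenvalues or determinants. The codimension is exact. We also answer Kucharski's question for \eqref{eq:f} and for the Lozi family.

Several ingredients come from earlier work. Growing line segments is the method of \cite{Mi80}. Sturmian sequences \cite{MoHe40} are the symbolic form of circle rotations, and rotations are known to govern the outer boundary of planar attractors built from unimodal maps \cite{BoDe21}. Our examples rely on periodic orbits being created in a different order than in one dimension, an effect found for Lozi maps by Ou \cite{Ou22}. For typical parameter values we use an entropy argument of Buzzi \cite{Bu09} and a closing argument in the manner of Katok \cite{Ka80}. Diffeomorphisms without attractors were constructed by other means, in dimension three and higher, by Bonatti, Li, and Yang \cite{BoLi13}.

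The results are stated in \S\ref{sec:results}, and \S\ref{sec:formal} collects the linear estimates. The examples are constructed in \S\ref{sec:horseshoe} and \S\ref{sec:sturm}. In \S\ref{sec:boxes} we introduce an open condition on the parameters, in \S\ref{sec:size} we bound the set where it fails, and in \S\ref{sec:spectral} we derive its consequences. Some remaining problems are discussed in \S\ref{sec:conc}.

\section{Preliminaries and main results}
\label{sec:results}

\subsubsection*{The parameter regions}

Let $A_J$ be the matrix in \eqref{eq:f}, let $\Sigma$ be the line $x=0$, and let
\[
\Xi = \left\{ \xi \,\middle|\, \delta_L \delta_R > 0,\ \tau_L > |\delta_L| + 1,\ \tau_R < -(|\delta_R| + 1) \right\}.
\]
For $\xi \in \Xi$ the map $f$ is a bi-Lipschitz homeomorphism with saddle fixed points $Y$ in $x<0$ and $X$ in $x>0$. Write $\lambda$ and $\nu$ for the unstable and stable eigenvalues of $A_L$. The region $\cR$ consists of all $\xi \in \Xi$ for which $\delta_L, \delta_R > 0$ and
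\begin{equation}
\phi(\xi) = (1+\tau_R) \lambda^2 - (\tau_R + \delta_L + \delta_R) \lambda + \delta_R
\label{eq:phi}
\end{equation}
is positive. With positive determinants, the unstable subspace $E^u(Y)$ meets $y=0$ at $D = \left( \frac{1}{1-\nu}, 0 \right)$, and $f(D)$ lies to the right of, on, or to the left of $E^s(Y)$ according as $\phi$ is positive, zero, or negative \cite[\S 2]{GlSi19}. For all $\xi \in \cR$ we have $\delta_L < 1$, and $\Lambda = \cl(W^u(X))$ is bounded \cite{GhSi22a}. We write $e = (1,0,-1,0)$ for the direction in which both traces grow in magnitude.

\subsubsection*{Attracting sets, attractors, and chain classes}

A non-empty compact invariant set $A$ is an {\em attracting set} if $A = \bigcap_{n \ge 0} f^n(U)$ for some compact neighbourhood $U$ of $A$. It is an {\em attractor} if no proper subset is an attracting set. In particular, every transitive attracting set is an attractor.

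An {\em $\ee$-chain} is a sequence $z_0,\ldots,z_n$, $n \ge 1$, with $\| z_{j+1} - f(z_j) \| \le \ee$ for all $j$. Write $z \leadsto w$ if there are $\ee$-chains from $z$ to $w$ for all $\ee > 0$. A point is {\em chain recurrent} if $z \leadsto z$, and its {\em chain class} is then $\{ w \mid z \leadsto w \leadsto z \}$. We use the following standard facts \cite{Co78,Ro99}. An attracting set has arbitrarily small compact neighbourhoods $U$ with $f(U) \subset \Int(U)$, called trapping regions. Hence it contains every chain class that it meets, and the unstable manifold of each of its periodic orbits. Non-wandering points are chain recurrent. Two points of a chain class can be joined by $\ee$-chains inside the class, provided the chains between them stay in a bounded set (as they do here, see \S\ref{sec:formal}).

An orbit is {\em regular} if it does not meet $\Sigma$. For a regular periodic orbit $\gamma$ we write $\Lambda(\gamma) = \cl(W^u(\gamma))$.

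\subsubsection*{Robust chaos with no attractor}

\begin{theorem}
Let $0 < \delta_L < 1$ and $\delta_R > 0$. For every sufficiently negative $k \in \mathbb{R}$, there are uncountably many $\xi \in \cR$ with these determinants and $\tau_L + \tau_R = k$ at which
\begin{enumerate}
\setlength{\itemsep}{0pt}
\item $f$ has no attractor,
\item $\Lambda$ is not an attracting set, and
\item $f$ has infinitely many chain classes.
\end{enumerate}
The same is true with $k=0$ if $\delta_L = \delta_R > 0$ is sufficiently small.
\label{th:none}
\end{theorem}

The `topological attractor' of \cite[Theorem 2.1]{GlSi19} is obtained there as an attracting set, and that statement is unaffected. Theorem \ref{th:none} shows that one cannot add the requirement that it be transitive, or even chain transitive.

\subsubsection*{Typical parameter values}

\begin{theorem}
There is a relatively closed set $E \subset \Xi$, with $\dim_H(E \cap \Pi) \le \dim(\Pi) - 1$ for every affine subspace $\Pi \subseteq \mathbb{R}^4$ containing the direction $e$, such that the following hold for all $\xi \in \Xi \setminus E$.
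\begin{enumerate}
\setlength{\itemsep}{0pt}
\item There are finitely many chain classes, and their union is the non-wandering set. Each is equal to $\cl(W^s(\gamma)) \cap \cl(W^u(\gamma))$ for some regular periodic orbit $\gamma$.
\item If $\gamma$ is a regular periodic orbit and $\Lambda(\gamma)$ is bounded, then $\Lambda(\gamma)$ is an attracting set. Every attracting set contains an attractor, and every attractor is of the form $\Lambda(\gamma)$.
\item On each attractor $f$ is transitive, has dense periodic points, and has sensitive dependence on initial conditions.
\item Each attractor $A$ has a neighbourhood $U$ such that, for all $\xi'$ near $\xi$, the set $\bigcap_{n \ge 0} f_{\xi'}^n(U)$ is an attractor. It converges to $A$ in the Hausdorff metric as $\xi' \to \xi$.
\end{enumerate}
\label{th:typical}
\end{theorem}

Thus on $\cR \setminus E$, which is open, dense, and of full measure in $\cR$, the set $\Lambda$ is an attracting set and contains a Devaney chaotic attractor. Part (iv) is the continuity proposed in \cite{GlSi19b} as part of the meaning of robust chaos. The two theorems combine as follows.

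\begin{corollary}
The set of $\xi \in \cR$ at which $f$ has no attractor has Hausdorff dimension three. In each plane of fixed determinants that meets $\cR$ it has dimension one. Moreover, for every $N$ there is an open subset of $\cR$, meeting the Lozi family, in which $\Lambda$ is a Devaney chaotic attractor and there are at least $N$ other chain classes.
\label{co:sharp}
\end{corollary}

\section{Cones and formal orbits}
\label{sec:formal}

Here $\xi \in \Xi$. Throughout the paper $C > 1$ and $c > 0$ denote constants that may change from line to line. They, and the rate $\rho \in (0,1)$ below, can be chosen uniformly near any given $\xi$.

The reflection $(x,y) \mapsto (-y,-x)$ conjugates $f_J^{-1}$ to the map of the same form with trace $\tau_J/\delta_J$ and determinant $1/\delta_J$. So it conjugates $f^{-1}$ to another map \eqref{eq:f} with parameters in $\Xi$ (for negative determinants $L$ and $R$ are exchanged). We refer to this as {\em time reversal}.

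Call a vector $v$, or a line or segment in that direction, {\em unstable} if $|v_2| < |v_1|$ and {\em stable} if $|v_1| < |v_2|$. The function $Q(v) = |v_1| - |v_2|$ satisfies
\[
Q(A_J v) \ge Q(v) + \left( |\tau_J| - |\delta_J| - 1 \right) |v_1|.
\]
So if $v$ is unstable, any product of $n$ matrices $A_J$ maps it to an unstable vector of norm at least $c \rho^{-n} \| v \|$. The slope of $A_J v$ is at most $\frac{|\delta_J|}{|\tau_J|-1} < 1$ in absolute value. Also $A_L$ preserves the sign of $v_1$, and $A_R$ reverses it. Time reversal gives the corresponding statements for stable vectors.

By the usual cone criterion, each sequence $\cS \in \{L,R\}^{\mathbb{Z}}$ therefore has a uniformly hyperbolic splitting into a stable and an unstable direction, continuous in $(\cS,\xi)$. If $v_{j+1} = A_{\cS_j} v_j + d_j$ for $0 \le j < n$, then splitting $v_j$ into its two components gives
\begin{equation}
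\| v_j \| \le C \left( \rho^j \| v_0 \| + \rho^{n-j} \| v_n \| + \max_i \| d_i \| \right).
\label{eq:ends}
\end{equation}
In particular a $1$-chain is bounded in terms of its endpoints. It follows that the set $K$ of points with bounded full orbit is compact, depends upper semicontinuously on $\xi$, and contains all chain recurrent points.

A {\em formal orbit} for $\cS$ is a solution to $z_{j+1} = f_{\cS_j}(z_j)$. It is {\em admissible} at time $j$ if $x_j \le 0$ when $\cS_j = L$, and $x_j \ge 0$ when $\cS_j = R$.

\begin{lemma}
Each $\cS$ has a unique bounded formal orbit $z_j(\cS) = (x_j(\cS),y_j(\cS))$. The function $\xi \mapsto x_0(\cS)$ is analytic on $\Xi$, and does not vanish identically on any ray $\{ \xi + u e \mid u \ge 0 \}$. If $\cS$ and $\cS'$ agree for $|j| \le n$, then each partial derivative of $x_0(\cS) - x_0(\cS')$ is $O(\rho^n)$, locally uniformly in $\xi$, where $\rho$ is independent of the order of the derivative.
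\label{le:formal}
\end{lemma}

\begin{proof}
Uniqueness follows from \eqref{eq:ends}. In terms of $w_j = \tau_{\cS_j} x_j$ the equations are
\begin{equation}
w_j = -1 + \frac{1}{\tau_{\cS_{j+1}}} \,w_{j+1} + \frac{\delta_{\cS_{j-1}}}{\tau_{\cS_{j-1}}} \,w_{j-1},
\label{eq:w}
\end{equation}
or $w = -{\bf 1} + T w$. The absolute column sums of $T$ are at most $\kappa = \max_J \frac{1 + |\delta_J|}{|\tau_J|} < 1$. Since $T$ is tridiagonal, the absolute row sums of $T^m$ are at most $(2m+1) \kappa^m$. So $w = -\sum_{m \ge 0} T^m {\bf 1}$ converges uniformly on a complex neighbourhood of $\xi$. The $m$-th term of $w_0$ involves only $\cS_{-m},\ldots,\cS_m$, and Cauchy's estimates give the last claim. Finally $w_0 \to -1$ along each ray.
\end{proof}

We call $\cS$ admissible if its bounded formal orbit is admissible at all times. Let $L^u(\cS)$ be the unstable line of points whose formal backward orbit is bounded. It depends only on the {\em past} $(\cS_j)_{j<0}$. Likewise the stable line $L^s(\cS)$ depends only on the {\em future} $(\cS_j)_{j \ge 0}$. The two lines meet at $z_0(\cS)$.

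\begin{lemma}
Let $r > 0$, and let $\ee > 0$ be sufficiently small.
\begin{enumerate}
\setlength{\itemsep}{0pt}
\item A periodic $\ee$-chain at distance at least $r$ from $\Sigma$ lies within $C \ee$ of a regular periodic orbit.
\item If $z, z' \in K$ are $\ee$-close and their orbits are at distance at least $r$ from $\Sigma$, then some orbit is backward asymptotic to that of $z$ and forward asymptotic to that of $z'$.
\end{enumerate}
\label{le:shadow}
\end{lemma}

\begin{proof}
Take the bounded formal orbit whose symbols are those of the chain in (i), and those of the past of $z$ and the future of $z'$ in (ii). By \eqref{eq:ends} it stays within $C \ee < r$ of the given points, so is admissible, and in (ii) it has the stated asymptotics.
\end{proof}

\section{A formal horseshoe}
\label{sec:horseshoe}

In this section and the next the determinants are positive. We study orbits composed of the blocks $L$ and $RR$, near a point $\xi_0$ with $\phi(\xi_0) = 0$. This point is taken sufficiently far along one of two limits.
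\begin{itemize}
\setlength{\itemsep}{0pt}
\item[(I)] The values $\delta_L \in (0,1)$ and $\delta_R > 0$ are fixed and $\tau_R \to -\infty$. As a function of $\lambda$, \eqref{eq:phi} is a concave quadratic that is positive at $\lambda = 1$. Its root $\lambda > 1$ determines $\tau_L$, and satisfies $|\tau_R| (\lambda - 1) \to 1 - \delta_L$.
\item[(II)] We have $\delta_L = \delta_R \to 0$ and $\tau_L = -\tau_R \to 2$. Such points exist because $\phi(\tau,0,-\tau,0) = \tau^2 (2-\tau)$.
\end{itemize}
At $\xi_0$ we have $\frac{\partial \phi}{\partial \lambda} < 0$ and $\frac{\partial \phi}{\partial \tau_R} = \lambda^2 - \lambda > 0$. Hence $\xi_0 - u e \in \cR$ for small $u > 0$.

The map $f_J$ takes the line $y = h + m x$ to the line $y = h' + m' x$, and acts on the $x$-coordinates of its points, according to
\begin{equation}
m' = \frac{-\delta_J}{\tau_J + m}, \qquad h' = -m'(1+h), \qquad x' = (\tau_J + m) x + 1 + h.
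\label{eq:lines}
\end{equation}
It multiplies vertical displacement from the line by $-m'$. Similarly, the preimage of a stable line $x = a' + b' y$ is a line $x = a + b y$ with
\begin{equation}
b = \frac{-1}{\tau_J + b' \delta_J},
\label{eq:b}
\end{equation}
and $f_J$ multiplies horizontal displacement from this line by $-1/b$.

The line $E^u(Y)$ is $y = h_Y - \nu x$, where $h_Y = \frac{\nu}{1-\nu}$. Let $\eta = 2 \delta_R (2 + h_Y)/|\tau_R|$, and let $\cL$ be the set of lines $y = h + m x$ with
\[
-\eta \le h \le h_Y + \eta, \qquad -\nu \le m \le \eta.
\]
Far enough along either limit,
\begin{equation}
\eta < 0.01, \quad \eta^2 < \nu, \quad \tau_L < 2.1, \quad |\tau_R| > 1.9, \quad
\frac{1 + h_Y + \eta}{|\tau_R| - \eta} < 0.7, \quad \nu \lambda^4 < 1.
\label{eq:standing}
\end{equation}
By \eqref{eq:lines}, both $f_L$ and $f_R$ map $\cL$ into itself, with $-\eta < h' < h_Y + \eta$. So $\cL$ contains every $L^u(\cS)$, and the union $\cD$ of the lines in $\cL$ is a closed set with $f(\cD) \subset \Int(\cD)$.

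Write $0$ for the block $L$ and $1$ for the block $RR$, with maps $g_0 = f_L$ and $g_1 = f_R^2$. Both preserve the order of $x$-coordinates on lines in $\cL$. We order $\{0,1\}^{\mathbb{N}}$ lexicographically, and always read pasts backwards in time. For $\omega \in \{0,1\}^{\mathbb{N}}$, let $y = h(\omega) + m(\omega) x$ be the unstable line with past $\omega$, and let $x = a(\omega) + b(\omega) y$ be the stable line with future $\omega$. Let $x(\ell,\omega)$ be the $x$-coordinate of the intersection of this stable line with $\ell \in \cL$. By \eqref{eq:b},
\begin{equation}
1/|\tau_R| < b(1 \omega) < 1.
\label{eq:bBounds}
\end{equation}
The central quantity is
\begin{equation}
G(\omega',\omega) = a(10\omega) + b(10\omega) \,h(\omega').
\label{eq:G}
\end{equation}
It equals $x(\ell,10\omega)$ for the horizontal line $\ell \in \cL$ at height $h(\omega')$.

\begin{lemma}
For all $\xi$ near $\xi_0$, all $\ell \in \cL$, and all $\omega$,
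\begin{equation}
x(\ell,0\omega) < -0.2, \qquad -0.1 < x(\ell,1\omega) < 0.4, \qquad x(\ell,11\omega) > 0.
\label{eq:sep}
\end{equation}
A bi-infinite sequence of blocks is admissible if $G(\omega',\omega) \ge 0$ at every position with past $\omega'$ and future of the form $10\omega$. If these inequalities are strict, its orbit is regular.
\label{le:sep}
\end{lemma}

\begin{proof}
The values $x(\ell,\omega)$ are obtained by composing inverses of the one-dimensional maps in \eqref{eq:lines}. In limit (II) the inverses of $g_0$ and $g_1$ tend to $\frac{x-1}{2}$ and $\frac{x+1}{4}$. So the three quantities in \eqref{eq:sep} approach $\left[ -1,-\frac13 \right]$, $\left[ 0,\frac13 \right]$, and $\left[ \frac14,\frac13 \right]$. In limit (I) the inverses preserve the interval $\left[ -\frac{2+h_Y}{\lambda-1}, 0.4 \right]$, which has length $O(|\tau_R|)$. Applying $f_R^{-1}$ twice gives $x(\ell,1\omega) = O(1/|\tau_R|)$, and applying it twice more gives $x(\ell,11\omega) > 0$. Also $x(\ell,0\omega) < \frac{0.4 - 0.99}{2.11} < -0.2$. This proves \eqref{eq:sep} at $\xi_0$, and so nearby.

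By \eqref{eq:lines}, a point with $x < 0.4$ has its preimage under $f_R$ in $x > 0$, so the second $R$ of each block has the correct sign. Only the first $R$ of $10$ remains. There $x = a + b(h + mx)$ with $|bm| < 1$, so $x$ has the sign of $G$.
\end{proof}

\begin{lemma}
Let $\xi$ be near $\xi_0$. Suppose $\omega < \tilde{\omega}$ agree in exactly their first $n$ symbols, of which $k$ are $1$'s. Then $x(\ell,\omega) < x(\ell,\tilde{\omega})$ for all $\ell \in \cL$, and in $x \le 0.7$ the line with past $\omega$ lies above the line with past $\tilde{\omega}$. Moreover, for all $\omega'$,
\begin{align}
C^{-(k+1)} \lambda^{-n} &\le G(\omega',\tilde{\omega}) - G(\omega',\omega) \le C \lambda^{-n}, \label{eq:future} \\
c^{n+1} &\le G(\omega,\omega') - G(\tilde{\omega},\omega') \le C \nu^n. \label{eq:past}
\end{align}
\label{le:order}
\end{lemma}

\begin{proof}
For $n=0$ we have $0.1 \le x(\ell,\tilde{\omega}) - x(\ell,\omega) \le C$ by \eqref{eq:sep}. A common prefix divides this difference by the product of the corresponding factors $\tau_J + m$. Each block contributes at least $\lambda$, and each $1$ contributes at most $(|\tau_R|+1)^2$. Under $f_L$ the factor is $\lambda + (m + \nu)$, and $0 \le m' + \nu \le \nu (m + \nu)$. So a run of $j$ zeros contributes at most $C_1 \lambda^j$, where $C_1 = \exp \frac{\nu + \eta}{1 - \nu}$. This gives the first claim and \eqref{eq:future}.

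By \eqref{eq:lines}, in $x \le 0.7$ a line whose past begins with $0$ lies in $y \ge c$, and one whose past begins with $1$ lies in $y < 0$. By \eqref{eq:standing}, the condition $x \le 0.7$ is preserved when a point is pulled back along these lines by $g_0$ or $g_1$. If we start from $x=0$, the pulled back points also have $x \ge -C$. Each block multiplies vertical displacement by a factor in $[c,\nu]$. This gives the second claim and, with \eqref{eq:bBounds}, also \eqref{eq:past}.
\end{proof}

Since $g_1(0,h_Y) = f(D)$, and $E^s(Y)$ is the line with future $0^\infty$, the number $G(0^\infty,0^\infty)$ has the sign of $-\phi$.

\begin{lemma}
At $\xi_0$ we have $G(\omega,\omega) > 0$ for all $\omega \ne 0^\infty$.
\label{le:positive}
\end{lemma}

\begin{proof}
Suppose $\omega$ begins with $0^j 1$. As $G(0^\infty,0^\infty) = 0$, the previous proof gives
\[
G(0^\infty,\omega) \ge \frac{0.1}{(|\tau_R|+1)^2 C_1 \lambda^{j+1}}.
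\]
Pulling $x=0$ back through $j$ zeros gives $|x| \le j (2 + h_Y)$, so that proof also gives
\[
G(0^\infty,\omega) - G(\omega,\omega) \le h_Y - h(\omega) \le \nu^j (h_Y + \eta) \big( 1 + j (2 + h_Y) \big).
\]
Since $\nu \lambda = \delta_L$, we have $G(\omega,\omega) > 0$ whenever $(h_Y + \eta)(1+j) \delta_L^j < c_1 \tau_R^{-2}$, where $c_1 > 0$ is constant along either limit. In limit (II) this holds for all $j$, because $h_Y + \eta \to 0$. In limit (I) it holds for all $j \ge |\tau_R|^{1/2}$. For smaller $j$ we have $x(\ell,0\omega) = O(|\tau_R|^{1/2})$ for all $\ell$. One application of $f_R^{-1}$ then gives $x = o(1)$, and a second gives $x > 0$. So again $G(\omega,\omega) > 0$.
\end{proof}

\section{Sturmian orbits and nested trapping regions}
\label{sec:sturm}

Here we prove Theorem \ref{th:none}. We choose $\xi$ so that a Sturmian orbit of irrational frequency $\beta$ just touches $\Sigma$. Very good rational approximations to $\beta$ from below then give periodic orbits, while moderately good ones give trapping regions that separate these orbits.

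For $0 < \alpha \le 1$ and $0 \le \theta < 1$, consider the sequence of blocks $\lfloor \theta + (j+1) \alpha \rfloor - \lfloor \theta + j \alpha \rfloor$, $j \in \mathbb{Z}$. Let $z(\theta,\alpha)$ be the point at time $0$ of its bounded formal orbit, and let $M_\alpha = \{ z(\theta,\alpha) \mid 0 \le \theta < 1 \}$. Note that $M_1 = \{ X \}$. We call $\alpha$ admissible if all these sequences are admissible.

The first $n$ symbols of the future have sum $\lfloor \theta + n \alpha \rfloor$, and those of the past have sum $\lceil n \alpha - \theta \rceil$. So the future is non-decreasing in $\theta$ and the past is non-increasing. The future begins with $1$ exactly when $\theta \ge 1-\alpha$. For $\alpha < 1$ and $\theta = 1 - \alpha$, the future is $10 \omega_\alpha$ and the past is $\omega_\alpha^-$, where $\omega_\alpha$ and $\omega_\alpha^-$ have partial sums $\lfloor (n+1) \alpha \rfloor$ and $\lceil (n+1) \alpha \rceil - 1$ respectively. Thus $\omega_\alpha^- \le \omega_\alpha$, and $\omega_\alpha$ is strictly increasing in $\alpha$. By Lemmas \ref{le:sep} and \ref{le:order}, $\alpha$ is admissible if
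\[
H(\alpha) = G(\omega_\alpha^-,\omega_\alpha)
\]
is non-negative, and its orbits are regular if $H(\alpha) > 0$.

\begin{lemma}
For every sufficiently small irrational $\beta > 0$ there is a point $\xi_\beta = \xi_0 - u e \in \cR$ near $\xi_0$ at which $G(\omega_\beta,\omega_\beta) = 0$ and the following hold.
\begin{enumerate}
\setlength{\itemsep}{0pt}
\item Every $\alpha \in [\beta,1]$ is admissible.
\item Let $\alpha = p/q < \beta$ be in lowest terms, with $q$ sufficiently large, and let $t = q^2 (\beta - \alpha)$. If $t$ is sufficiently small then $H(\alpha) > 0$. If $\frac13 < t < 1$ then $H(\alpha) < 0$.
\end{enumerate}
Different values of $\beta$ give different points $\xi_\beta$.
\label{le:beta}
\end{lemma}

\begin{proof}
A prefix of $\omega_\beta$ of length $n$ has at most $(n+1)\beta$ ones. So, by \eqref{eq:standing}, there are $\lambda_+ > \lambda$ and $\nu_+ > \nu$ with $\nu_+ \lambda_+^4 < 1$ such that, for all $\xi$ near $\xi_0$ and all small $\beta$, the lower bound in \eqref{eq:future} is at least $c \lambda_+^{-n}$ for these prefixes. Choose $n_0$ so that $c \lambda_+^{-n} > C \nu_+^n$ for all $n \ge n_0$, with $C$ as in \eqref{eq:past}.

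By Lemma \ref{le:positive} and compactness, there is a small $u_0 > 0$ such that $G(\omega,\omega) > 0$ whenever $0 \le u \le u_0$ and $\omega$ does not begin with $0^{n_0}$. Since $\omega_\beta \to 0^\infty$ as $\beta \to 0$, for small $\beta$ the number $G(\omega_\beta,\omega_\beta)$ is negative at $u = u_0$. It is positive at $u=0$. Let $\xi_\beta$ be a zero in between.

Let $\beta < \alpha < 1$. If $\omega_\alpha$ does not begin with $0^{n_0}$ then $G(\omega_\alpha,\omega_\alpha) > 0$. Otherwise it shares exactly $n \ge n_0$ symbols with $\omega_\beta$, and $G(\omega_\alpha,\omega_\alpha) \ge c \lambda_+^{-n} - C \nu_+^n > 0$. So $\xi_\beta$ determines $\beta$, and (i) follows from $H(\alpha) \ge G(\omega_\alpha,\omega_\alpha)$.

Now let $\alpha = p/q$ with $0 < t < 1$. Then $\lfloor j \alpha \rfloor = \lfloor j \beta \rfloor$ for $0 \le j < q/t$. Also $\omega_\alpha^-$ shares exactly $q-2$ symbols with $\omega_\beta$, and is smaller. Write
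\[
H(\alpha) = \big[ G(\omega_\alpha^-,\omega_\alpha) - G(\omega_\beta,\omega_\alpha) \big]
- \big[ G(\omega_\beta,\omega_\beta) - G(\omega_\beta,\omega_\alpha) \big].
\]
By Lemma \ref{le:order}, $H(\alpha) \ge c^q - C \lambda^{-q/t}$, which is positive for small $t$. If $t > \frac13$, choose $j \in (3q,4q]$ with $jp \equiv -1 \pmod q$. Then $j(\beta - \alpha) > 1/q$, so $\lfloor j \beta \rfloor > \lfloor j \alpha \rfloor$. Hence $H(\alpha) \le C \nu_+^q - c \lambda_+^{-4q}$, which is negative for large $q$.
\end{proof}

\begin{lemma}
For all $\xi$ near $\xi_0$, every attracting set $A$ contains $X$. At $\xi_\beta$ it also contains $M_\alpha$ for all admissible $\alpha$ sufficiently close to $\beta$.
\label{le:contains}
\end{lemma}

\begin{proof}
Each point of $A$ lies on a line in $\cL$. Take a segment of such a line inside a trapping region for $A$, and suppose that none of its iterates meets $W^s(X)$. These iterates consist of segments of lines in $\cL$. On each such line the point with future $1^\infty$ belongs to $W^s(X)$ and has $0 < x < 0.4$, by Lemma \ref{le:sep}.

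We measure segments by their width. A segment that misses $\Sigma$ is expanded by a factor of at least $\min(\lambda,1.8)$. A segment that meets $\Sigma$ maps to at most two segments, with an endpoint at $x = 1+h > 0.4$. These miss $W^s(X)$, so lie in $x>0$. After a second iteration one of them is wider than the original by a factor of at least $\left( 1.8^{-1} + 1.8^{-2} \right)^{-1} > 1$. So the widths are unbounded, a contradiction. Hence $X \in A$.

Now let $\xi = \xi_\beta$ and fix $\ee > 0$. If $\alpha$ is admissible, any two points of $M_\alpha$ are joined by an $\ee$-chain. Indeed for rational $\alpha$ they lie on one periodic orbit, and for irrational $\alpha$ the rotation is minimal and $z(\theta,\alpha)$ is right-continuous in $\theta$. Call admissible $\alpha$ and $\alpha'$ equivalent if $M_\alpha$ and $M_{\alpha'}$ are joined by $\ee$-chains in both directions. If $\theta + j \alpha \notin \mathbb{Z}$ for all $j$, then $z(\theta,\cdot)$ is continuous at $\alpha$. So the equivalence classes are relatively open among admissible values. As $[\beta,1]$ is connected, the class of $1$ contains $\beta$ and all admissible $\alpha$ near $\beta$. For small $\ee$, no $\ee$-chain from $X$ leaves a given trapping region for $A$. The full orbits of these $M_\alpha$ therefore lie in the trapping region, and so in $A$.
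\end{proof}

\begin{lemma}
Let $\xi = \xi_\beta$, and let $\alpha = p/q$ be as in Lemma \ref{le:beta}(ii) with $\frac13 < t < 1$. Then there is an attracting set $A_\alpha$ such that $M_{\alpha'} \not\subset A_\alpha$ for all $\alpha' < \alpha$.
\label{le:trap}
\end{lemma}

\begin{proof}
For $j = 0,\ldots,q-1$, let $S_j(z) = x - a_j - b_j y$ and $U_j(z) = y - h_j - m_j x$ be the displacements of $z = (x,y)$ from the stable and unstable lines of $z(j/q,\alpha)$. We use a star for the index $j_* = q-p$, so that $a_* + b_* h_* = H(\alpha) < 0$. Lemma \ref{le:order} gives
\begin{equation}
U_* \le U_j \text{ in } x \le 0.7, \qquad \text{for } j \le j_*.
\label{eq:lower}
\end{equation}
We also claim that
\begin{equation}
a_j + b_j h_* > 0, \qquad \text{for } j > j_*.
\label{eq:right}
\end{equation}
If the future begins with $11$, this is \eqref{eq:sep}. Otherwise it is $10\omega$, where $\omega$ has partial sums $\lfloor (j - j_*)/q + (n+1) \alpha \rfloor$. For $n+1 \le q$ these are at least $\lfloor (n+1) \alpha \rfloor = \lfloor (n+1) \beta \rfloor$, with strict inequality when $(n+1)p \equiv -1 \pmod q$. So $\omega > \omega_\beta > \omega_\alpha^-$, and $G(\omega_\alpha^-,\omega) > G(\omega_\beta,\omega_\beta) = 0$, as claimed.

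By Lemma \ref{le:order}, $U_*(X) \le 0 < S_*(X)$. Choose $0 < \ee < \min \left( S_*(X), \frac12 |H(\alpha)| \right)$ and define
\[
V_j = \{ S_j \ge \ee,\ U_j \le \ee \}, \qquad
\cV = \cD \cap \Big( \{ x \ge 0.7 \} \cup \bigcup_j V_j \Big), \qquad
P = \cV \cap f^{-1}(\cV).
\]
Then $X \in P$. Since $x$ is bounded below on $\cV$, the set $P$ is compact. Each block multiplies $S$ by a factor greater than $1$ and $U$ by a factor in $(0,1)$. So, with indices modulo $q$,
\begin{equation}
g_0(V_j) \subset \Int(V_{j+p}) \text{ for } j < j_*, \qquad
g_1(V_j) \subset \Int(V_{j+p}) \text{ for } j \ge j_*.
\label{eq:wedges}
\end{equation}
We prove three statements about a point $z \in \cV$, recalling that $f(\cD) \subset \Int(\cD)$.

{\em (a) If $z$ and $f(z)$ lie in $x \ge 0$, then $f^2(z) \in \Int(\cV)$.} By \eqref{eq:standing} we have $x < 0.7$, so $z \in V_j$ for some $j$. If $j < j_*$, then $U_*(z) \le \ee$ by \eqref{eq:lower}, and
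\[
S_*(z) = (1 - b_* m_*) x + |H(\alpha)| - b_* U_*(z) \ge \ee.
\]
So we may take $j \ge j_*$, and \eqref{eq:wedges} applies to $f^2(z) = g_1(z)$.

{\em (b) If $z$ lies in $x \le 0$, then $f(z) \in \Int(\cV)$ and $U_*(z) \le \ee$.} Let $z \in V_j$. If $j < j_*$, the first claim is \eqref{eq:wedges}. If $j \ge j_*$, then $x > -0.1$ by \eqref{eq:sep}, so $f(z)$ lies in $x > 0.7$. For $j \le j_*$ the second claim is \eqref{eq:lower}. For $j > j_*$, adding \eqref{eq:right} to $S_j(z) > 0$ gives $y - h_* < x/b_j \le m_* x$.

{\em (c) If $z$ lies in $x \le 0$ and $f(z)$ lies in $x \ge 0$, then $f^2(z) \in \Int(\cV)$.} Let $\kappa = \delta_L/\delta_R$ and $z' = f_R^{-1}(f_L(z)) = \big( \kappa x,\, y + (\tau_L + \kappa |\tau_R|) x \big)$. By (b) and \eqref{eq:bBounds},
\begin{align*}
U_*(z') &= U_*(z) - |x| \big[ \tau_L + m_* + \kappa (|\tau_R| - m_*) \big] \le \ee, \\
S_*(z') &= |H(\alpha)| - b_* U_*(z) + |x| \big[ b_* (\tau_L + m_*) + \kappa (b_* |\tau_R| - 1) \big] \ge \ee.
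\end{align*}
So $z' \in V_*$, and \eqref{eq:wedges} applies to $f^2(z) = g_1(z')$.

If $z \in P$, then $f^2(z) \in \Int(\cV)$, by (a), by (c), or by (b) applied to $f(z)$. Thus $f(P) \subset P$ and $f^2(P) \subset \Int(P)$, so $A_\alpha = \bigcap_{n \ge 0} f^n(P)$ is an attracting set. If $\alpha' < \alpha$, the future of $z(0,\alpha')$ is smaller than that of every $z(j/q,\alpha)$. So at this point $x < 0$ and all $S_j$ are negative, and it does not belong to $\cV$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:none}]
Choose $\xi_0$ with the given determinants and $\tau_L + \tau_R = k$. Let $\beta$ be small, with continued fraction $[0;a_1,a_2,\ldots]$ in which $a_1,a_3,a_5,\ldots$ is unbounded and equals $1$ infinitely often. There are uncountably many such $\beta$. For even $n$ the convergent $p_n/q_n$ is less than $\beta$, and has $\frac{1}{a_{n+1}+2} < t < \frac{1}{a_{n+1}}$. So at $\xi_\beta$ there are fractions $\alpha < \beta$ arbitrarily close to $\beta$ with $H(\alpha) > 0$, and others to which Lemma \ref{le:trap} applies.

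Let $A$ be any attracting set. By Lemma \ref{le:contains} it contains $M_{\alpha'}$ for a fraction $\alpha'$ of the first kind. Choose $\alpha \in (\alpha',\beta)$ of the second kind. Then $A \cap A_\alpha$ contains $X$, so is an attracting set, but it does not contain $M_{\alpha'}$. This proves (i). Every attracting set contains $\Lambda$, so (ii) follows from (i).

Repeating the argument gives a decreasing sequence of attracting sets, each containing a regular periodic orbit that the next does not contain. These orbits belong to different chain classes, which proves (iii).
\end{proof}

\section{Growing segments and boxes}
\label{sec:boxes}

We return to arbitrary $\xi \in \Xi$ and work towards Theorem \ref{th:typical}. The idea is to enclose the part of $K$ that lies on $\Sigma$ in regions bounded by invariant manifolds. First we need a uniform growth property. Let $Z$ be the set of $\xi \in \Xi$ for which some orbit meets $\Sigma$ at three different times.

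\begin{lemma}
For $\Pi$ as in Theorem \ref{th:typical}, $\dim_H(Z \cap \Pi) \le \dim(\Pi) - 1$. If $\xi \notin Z$, there is $\ee_0 > 0$ such that the following holds at all parameter values near $\xi$.
\begin{itemize}
\item[{\rm (G)}] For each $l > 0$ there is $n_0$ such that, for all $n \ge n_0$, the image under $f^n$ of any unstable segment of length $l$ has diameter at least $\ee_0$. The same is true for $f^{-n}$ and stable segments.
\end{itemize}
\label{le:growth}
\end{lemma}

\begin{proof}
If $x_i = x_k = 0$, the values $w_j$ with $i < j < k$ solve a finite truncation of \eqref{eq:w}. As in Lemma \ref{le:formal}, for each choice of symbols they are analytic in $\xi$ and tend to $-1$ along rays in the direction $e$. The components of $\Xi \cap \Pi$ are convex and contain such rays. So $Z \cap \Pi$ lies in countably many zero sets of non-zero analytic functions.

Let $\xi \notin Z$, and choose $N$ so that products of $N$ matrices expand unstable vectors by more than $8$. There is $r > 0$ such that, for parameter values near $\xi$, no orbit comes within $r$ of $\Sigma$ three times in $N$ steps. For otherwise we could pass to the limit in the truncated system and obtain $\xi \in Z$. Hence there is $\ee_1 > 0$ such that, for any unstable segment of length at most $\ee_1$, at most two of its first $N$ iterates meet $\Sigma$. Its image under $f^N$ then has at most four pieces, one of which is at least twice as long as the original. So any unstable segment of length $l$ has, for all large $j$, an image under $f^{jN}$ that contains a segment of length $\ee_1$. As $f$ is Lipschitz, this gives the first half of (G). Time reversal gives the second.
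\end{proof}

\begin{definition}
A {\em box} $B$, with regular periodic orbit $\gamma_B$, is a compact convex quadrilateral with the following properties. Two opposite sides, the {\em unstable sides}, lie in $W^u(\gamma_B)$, and their images under $f^{-n}$, $n \ge 1$, miss $\Sigma$. The other two, the {\em stable sides}, lie in $W^s(\gamma_B)$, and their images under $f^n$, $n \ge 0$, miss $\Sigma$.
\end{definition}

Each side lies on a line $L^u(\cS)$ or $L^s(\cS)$, and the iterates in the definition converge uniformly to $\gamma_B$, so are bounded away from $\Sigma$. Thus a box persists, and moves continuously, when $\xi$ is varied slightly.

\begin{definition}
A point $\xi \in \Xi$ is {\em tame} if there is $\ee_0 > 0$ for which (G) holds at all nearby parameter values, and there are finitely many boxes of diameter less than $\ee_0$ such that every orbit in $K$ that meets $\Sigma$ meets the interior of one of them.
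\end{definition}

If $\xi$ is tame, $K \cap \Sigma$ is covered by the interiors of finitely many sets $f^j(B)$, which we call {\em cells}. By compactness there is $r > 0$ for which the following holds.
\begin{itemize}
\item[(T)] Every point within $r$ of both $K$ and $\Sigma$ is the centre of a closed disc of radius $r$ that lies in the interior of a cell.
\end{itemize}
Since $K$ is upper semicontinuous and the cells persist, (T) holds with a single $r$ at all nearby parameter values. So tameness is an open condition. We define $E$ to be the set of $\xi \in \Xi$ that are not tame.

\section{The size of the exceptional set}
\label{sec:size}

Here we prove the following result.

\begin{proposition}
For $\Pi$ as in Theorem \ref{th:typical}, $\dim_H(E \cap \Pi) \le \dim(\Pi) - 1$.
\label{pr:size}
\end{proposition}

The main step is to show that very few orbits avoid all small boxes. We write $\sigma$ for the shift.

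\begin{lemma}
Let $\xi \notin Z$ and $\ee_0 > 0$. Let $\Gamma$ be the set of admissible sequences whose orbits do not meet the interior of any box of diameter less than $\ee_0$. Then $\Gamma$ has zero topological entropy.
\label{le:entropy}
\end{lemma}

\begin{proof}
The set $\Gamma$ is compact and shift-invariant. If the lemma is false, then by the variational principle $\Gamma$ carries an ergodic measure $\mu$ of positive entropy.

{\em Step 1: local manifolds.} This step follows \cite[\S 2.2]{Bu09}. Let $I^u(\cS)$ be the set of points of $L^u(\cS)$ whose formal orbits are admissible at all times $j < 0$. It is closed and convex, contains $z_0(\cS)$, and depends only on the past. If $z_0(\cS)$ is an endpoint of $I^u(\cS)$, the same is true for $\sigma \cS$. So this event has probability $0$ or $1$. Since $\xi \notin Z$, each point has at most four admissible sequences. If the probability were $1$, almost every past would have at most eight futures, and $\mu$ would have zero entropy. So the probability is $0$.

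The same applies to the set $I^s(\cS) \subset L^s(\cS)$ defined by admissibility for $j \ge 0$. Hence there are $l > 0$ and a set $\Gamma_0 \subset \Gamma$ of positive measure on which $I^u(\cS)$ and $I^s(\cS)$ extend a distance $l$ on both sides of $z_0(\cS)$.

The lines $L^u$ and $L^s$ are never vertical, by \eqref{eq:b}. So for $j < 0$, $x_j$ is a non-constant affine function of one sign on $I^u(\cS)$, and is non-zero at its relative interior points. Thus the sets $I^u$ for different pasts have disjoint relative interiors. The same holds for $I^s$, with $j \ge 0$ and futures.

{\em Step 2: nearby formal orbits are true orbits.} Suppose $\cS, \sigma^n \cS \in \Gamma_0$. Let $z_0',\ldots,z_n'$ be a formal orbit for $\cS$, and split $z_j' - z_j(\cS) = v_j^s + v_j^u$ into stable and unstable parts. Suppose that $\| v_0^s \|, \| v_n^u \| \le l/3$. Then the formal orbits $z_j(\cS) \pm 3 v_j^s$ and $z_j(\cS) \pm 3 v_j^u$ are admissible for $0 \le j < n$, and so $|x_j' - x_j(\cS)| \le \frac23 |x_j(\cS)|$. Since $x_j(\cS) \ne 0$, we conclude that if $z_0'$ and $z_n'$ are within $cl$ of $z_0(\cS)$ and $z_n(\cS)$, then $z_0',\ldots,z_{n-1}'$ are admissible and lie off $\Sigma$.

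{\em Step 3: a small box.} Let $d > 0$ be much smaller than $l$ and $\ee_0$. Choose a set $\Gamma_* \subset \Gamma_0$ of positive measure on which $z_0(\cS)$ is within $d$ of a point $o$. For sequences in $\Gamma_*$, unstable lines with different pasts do not meet within $l/2$ of $o$. Each single past has measure zero, as otherwise $\mu$ would be periodic by Poincar\'e recurrence. So the height of $L^u(\cS)$ over $o$ has a non-atomic distribution on $\Gamma_*$. So does the horizontal position of $L^s(\cS)$.

Hence there are $\cS^* \in \Gamma_*$, $\kappa > 0$, and sets $\Gamma_1,\ldots,\Gamma_4 \subset \Gamma_*$ of positive measure as follows. On $\Gamma_1$ and $\Gamma_2$ the unstable line passes at least $\kappa$ above and below $L^u(\cS^*)$, respectively. On $\Gamma_3$ and $\Gamma_4$ the stable line passes at least $\kappa$ to the left and right of $L^s(\cS^*)$. These separations, measured at $o$, remain at least $\kappa/2$ within a distance $O(d)$ of $o$.

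By ergodicity there are $\cT \in \Gamma_*$ and times $0 < n_i < n$ with $\sigma^{n_i} \cT \in \Gamma_i$ and $\sigma^n \cT \in \Gamma_*$, where all $n_i$ and $n - n_i$ are as large as we wish. Let $\bar{\cT}$ repeat the word $\cT_0 \cdots \cT_{n-1}$ periodically. By \eqref{eq:ends}, $z_j(\bar{\cT})$ is within $O(d)$ of $z_j(\cT)$ for $0 \le j \le n$. By Step 2 these points form a regular periodic orbit $\gamma$. The lines of $\sigma^{n_i} \bar{\cT}$ are as close as we wish to those of $\sigma^{n_i} \cT$. So the unstable lines for $i = 1,2$ and the stable lines for $i = 3,4$ bound a convex quadrilateral $B$, of diameter $O(d)$, with $z_0(\cS^*)$ in its interior.

The formal backward orbit of a point on an unstable side stays within $O(d)$ of $\gamma$ and converges to it. Apply Step 2 to the time interval $[0,n_i]$, and then repeatedly to $[0,n]$. This shows that it is a true backward orbit and misses $\Sigma$. The stable sides are treated in the same way, starting with $[n_i,n]$. So $B$ is a box, contradicting $\cS^* \in \Gamma$.
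\end{proof}

\begin{proof}[Proof of Proposition \ref{pr:size}]
Let $k = \dim(\Pi)$. Fix $\xi_1 \in (\Xi \cap \Pi) \setminus Z$, with $\rho$ from Lemma \ref{le:formal} and $\ee_0$ from Lemma \ref{le:growth}. Given $\zeta > 0$, Lemma \ref{le:entropy} provides $n$ such that at most $\exp(\zeta n)$ words of length $n$ occur in $\Gamma$. Let $\Gamma'$ be the set of sequences in which only these words of length $n$ occur.

Suppose $\cS_0 \cdots \cS_{n-1}$ is not one of these words. Then at $\xi_1$ either $\cS$ is not admissible, or some $z_j(\cS)$ lies in the interior of a box of diameter less than $\ee_0$. Both conditions are open in $(\cS,\xi)$. By compactness there are finitely many such boxes, and a neighbourhood of $\xi_1$, throughout which every admissible sequence that avoids their interiors belongs to $\Gamma'$. So each $\xi \in E$ near $\xi_1$ is a zero of $x_0(\cS)$ for some $\cS \in \Gamma'$.

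Now work in a small cube about $\xi_1$ in $\Pi$. By Lemma \ref{le:formal}, each such zero has finite order. So some partial derivative $g_\cS$ of $x_0(\cS)$, possibly of order zero, satisfies $g_\cS(\xi) = 0$ and $|\partial_i g_\cS(\xi)| \ge 1/m$ for some coordinate $i$ and integer $m$. There are countably many choices of the derivative, $i$, and $m$, and we fix one.

For large $N$, choose one representative in $\Gamma'$ for each of the $O(\exp(2 \zeta N))$ possible words $\cS_{-N} \cdots \cS_N$. By Lemma \ref{le:formal}, for one of the representatives
\[
|g_\cS(\xi)| = O(\rho^N), \qquad |\partial_i g_\cS(\xi)| \ge \frac{1}{2m}.
\]
The functions $g_\cS$ are uniformly bounded in $C^2$. So, by the implicit function theorem, the points satisfying these conditions lie within $O(\rho^N)$ of a bounded number of uniformly Lipschitz graphs. They are therefore covered by $O(\rho^{-(k-1)N})$ balls of radius $\rho^N$. Thus near $\xi_1$ the set $E \cap \Pi$ has dimension at most $k - 1 + 2 \zeta / |\ln \rho|$.

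It follows that, for any $\zeta' > 0$, the set $(E \cap \Pi) \setminus Z$ is a countable union of sets of dimension at most $k - 1 + \zeta'$. Together with Lemma \ref{le:growth} this completes the proof.
\end{proof}

\section{Chain classes and attractors}
\label{sec:spectral}

Throughout this section $\xi$ is tame, `box' means one of the finitely many boxes in the definition, and $\gamma$ is a regular periodic orbit. Three lemmas lead to the proof of Theorem \ref{th:typical}.

\begin{lemma}
Let $B$ be a box.
\begin{enumerate}
\setlength{\itemsep}{0pt}
\item A chain class that meets $\Int(B)$ contains $\gamma_B$.
\item If $w_i \in f^{n_i}(B)$, with $n_i \to \infty$ and $w_i \to w$, then $w \in \Lambda(\gamma_B)$.
\end{enumerate}
\label{le:box}
\end{lemma}

\begin{proof}
(i) Let $z \in \Int(B)$ be chain recurrent, and let $\ee > 0$. Take a horizontal segment of length $\ee$ through $f^{-n}(z)$. For large $n$ its image under $f^n$ contains $z$ and, by (G), meets $\partial B$. Since $z \leadsto f^{-n-1}(z)$, there is an $\ee$-chain from $z$ to $\partial B$. Letting $\ee \to 0$, the closed invariant set $\{ w \mid z \leadsto w \}$ meets $\partial B$, so contains $\gamma_B$. Time reversal gives chains from $\gamma_B$ to $z$.

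(ii) Otherwise some closed disc about $w$ misses $\Lambda(\gamma_B)$. It misses the images of the unstable sides, and for large $n$ it misses those of the stable sides, as these converge to $\gamma_B$. So for large $i$ it meets $f^{n_i}(B)$ but not the boundary of this set. Its image under $f^{-n_i}$ then lies in $B$, contradicting (G).
\end{proof}

By an {\em arc} of $W^u(\gamma)$ we mean a forward image of a segment in the local unstable manifold of $\gamma$.

\begin{lemma}
If an arc of $W^u(\gamma)$ has points in $\Int(B)$ and outside $B$, then it contains a point of a regular orbit in $W^s(\gamma_B)$. If $\Lambda(\gamma)$ meets $\Int(B)$, then such an arc exists and $\Lambda(\gamma_B) \subseteq \Lambda(\gamma)$.
\label{le:cross}
\end{lemma}

\begin{proof}
The arc is polygonal, with unstable edges. Follow it from a point in $\Int(B)$ to the point $w$ at which it first leaves $B$. Near any point that it shares with an unstable side, the arc lies on the line of that side, because the backward orbit of this point misses $\Sigma$. So there can be no first such point up to and including $w$. Thus at $w$ the arc passes from one side of a stable side to the other.

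Recall that $A_L$ preserves, and $A_R$ reverses, the horizontal direction of an unstable vector. So if the backward orbit of $w$ met $\Sigma$, both edges of the arc at $w$ would point left, or both would point right. They would then lie on the same side of any stable line through $w$. Hence the orbit of $w$ is regular.

If $\Lambda(\gamma)$ meets $\Int(B)$, then so does $W^u(\gamma)$, and (G) provides the arc. It crosses $W^s(\gamma_B)$ transversally along a regular orbit. As $f$ is affine near $\gamma_B$, its iterates accumulate on all of $W^u(\gamma_B)$.
\end{proof}

\begin{lemma}
There is $r_0 > 0$ such that every point $z$ whose backward orbit stays within $r_0$ of $\Lambda(\gamma) \cap K$ belongs to $\Lambda(\gamma)$. For bounded $\Lambda(\gamma)$, one value of $r_0$ serves for all $\gamma$ and all parameter values near $\xi$.
\label{le:attracting}
\end{lemma}

\begin{proof}
Let $W$ be the union of $W^u(\gamma)$, the cells whose interiors meet $\Lambda(\gamma)$, and all forward images of these cells. By Lemmas \ref{le:box}(ii) and \ref{le:cross}, it suffices to show that $z$ is a limit of points in $f^n(W)$ with $n \to \infty$.

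We first claim that any $w \in W^u(\gamma)$ sufficiently close to $K$ is the midpoint of an unstable segment in $W$ of length $cr$, with $r$ as in (T). The backward orbit of such a point $w$ stays within $r$ of $K$. This is trivial if $\Lambda(\gamma)$ is bounded, as then $w \in K$. In general these backward orbits are uniformly bounded, by \eqref{eq:ends}, so as $w$ approaches $K$ every limit of their points has a bounded full orbit.

If the backward orbit of $w$ never comes within $r$ of $\Sigma$, take the segment of its unstable line. The formal backward iterates of this segment miss $\Sigma$, so it lies in $W^u(\gamma)$. Otherwise let $n \ge 0$ be least such that $f^{-n}(w)$ is within $r$ of $\Sigma$. By (T), the disc of radius $r$ about $f^{-n}(w)$ lies in $W$. If $n=0$ we are done. If $n \ge 1$, take the segment at $w$ in the direction of the image of a horizontal vector at $f^{-n+1}(w)$. For small $c$ it pulls back affinely for $n-1$ steps, and one more step takes it into the disc. This proves the claim.

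Now let $z$ be as in the lemma, with $r_0$ a small multiple of $r$ (reduced further, if $\Lambda(\gamma)$ is unbounded, so that the claim applies). If $f^{-n}(z)$ is within $r/2$ of $\Sigma$, then (T) applied to a nearby point of $\Lambda(\gamma) \cap K$ gives $z \in f^n(W)$. If this happens infinitely often we are done. So, after replacing $z$ by a preimage, assume that it never happens.

For each $n$, choose $w \in W^u(\gamma)$ within $2 r_0$ of $f^{-n}(z)$ and within $r_0$ of $K$. The segment of the claim meets the stable line of $f^{-n}(z)$ (in the direction given by the itinerary of $z$) at a point $w'$ within $C r_0$ of $f^{-n}(z)$. For $0 \le j \le n$, the $j$-th formal iterate of $w'$ is within $C r_0 \rho^j < r/2$ of $f^{j-n}(z)$, so is a true iterate. Thus $z$ is within $C r_0 \rho^n$ of $f^n(W)$, as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:typical}]
The set $E$ is closed by \S\ref{sec:boxes}, and its dimension is bounded by Proposition \ref{pr:size}.

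(i) By Lemma \ref{le:box}(i), finitely many classes meet the interior of a box, and each of these contains a regular periodic orbit. By (T), the other classes are at distance at least $r$ from $\Sigma$. By Lemma \ref{le:shadow}(ii) they are uniformly separated, so finite in number. By both parts of Lemma \ref{le:shadow}, each contains a regular periodic orbit.

Lemma \ref{le:attracting} says that $\Lambda(\gamma) \cap K$ is an attracting set for $f|_K$. So it contains the class of $\gamma$. By time reversal so does $\cl(W^s(\gamma))$. Conversely, a point in both closures is joined to $\gamma$ by chains in both directions. It is also non-wandering, because each of its neighbourhoods meets $W^s(\gamma)$, and so has iterates accumulating on all of $W^u(\gamma)$.

(ii) If $\Lambda(\gamma)$ is bounded it lies in $K$, so is an attracting set by Lemma \ref{le:attracting}. It then depends only on the class of $\gamma$, so there are finitely many such sets. Every attracting set contains a chain class, and hence one of these sets. The attractors are exactly the minimal ones. In particular an attractor equals $\Lambda(\gamma)$ for every regular periodic orbit $\gamma$ that it contains.

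(iii) Let $A = \Lambda(\gamma)$ be an attractor. The iterates of any arc of $W^u(\gamma)$ are bounded and expand, so they meet $\Sigma$ infinitely often. By (T), infinitely many meet the interior of some box $B$. By (G) and Lemma \ref{le:cross}, the arc contains a point of a regular orbit from $\gamma$ to $\gamma_B \subset A$. In particular we may assume that $\gamma$ is the periodic orbit of a box whose interior meets $A$. Then, as $A = \Lambda(\gamma_B)$, Lemma \ref{le:cross} also gives a regular orbit from $\gamma_B$ back to $\gamma$.

Any two open sets that meet $A$ contain arcs of $W^u(\gamma)$. They therefore both meet a compact, chain transitive subset of $A \setminus \Sigma$, formed from two such cycles. By Lemma \ref{le:shadow}(i), a periodic orbit passes through both open sets and stays arbitrarily close to $A$, so lies in $A$. This gives transitivity and dense periodic points. Since $A$ is infinite, sensitive dependence follows \cite{BaBr92}.

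(iv) Take a trapping region $U$ for $A$, within $r_0/2$ of $A$, so small that $U \cap \Sigma$ is covered by those interiors of cells that meet $A$. For $\xi'$ near $\xi$, the region $U$ is still trapping and the continued cells still cover $U \cap \Sigma$. Let $A' = \bigcap_{n \ge 0} f_{\xi'}^n(U)$.

Let $\gamma$ be the periodic orbit of one of these cells, and $\gamma'$ its continuation. Then $A = \Lambda(\gamma)$ and $\Lambda(\gamma') \subseteq A'$. Arcs of $W^u(\gamma)$ move continuously, so for $\xi'$ near $\xi$ every point of $U$ is within $r_0$ of $\Lambda(\gamma')$. Thus $A' = \Lambda(\gamma')$ by Lemma \ref{le:attracting}. By (ii), $A'$ contains an attractor. This attractor meets $\Sigma$, so by Lemma \ref{le:cross} it contains one of the sets $\Lambda(\gamma')$, and therefore equals $A'$. Finally $A' \to A$, because $\bigcap_{n \ge 0} f_{\xi'}^n(U)$ is upper semicontinuous in $\xi'$ and $\Lambda(\gamma')$ is lower semicontinuous.
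\end{proof}

\begin{proof}[Proof of Corollary \ref{co:sharp}]
The upper bounds follow from Theorem \ref{th:typical}, since $\Lambda$ is bounded in $\cR$. By Theorem \ref{th:none}, the image of the set under $\xi \mapsto (\tau_L + \tau_R, \delta_L, \delta_R)$ contains a half-line over each point of $(0,1) \times (0,\infty)$. This gives both lower bounds.

At $\xi_\beta$, in limit (II), take $N+1$ of the regular periodic orbits from the proof of Theorem \ref{th:none}, together with trapping regions that separate them. These persist on a neighbourhood of $\xi_\beta$. Removing $E$ leaves an open set, which meets the Lozi family by Theorem \ref{th:typical}. In this set an attractor exists and contains $X$, by Lemma \ref{le:contains}, so it equals $\Lambda$.
\end{proof}

\section{Discussion}
\label{sec:conc}

We have shown that a trapping region and an invariant expanding cone do not guarantee an attractor, even for a planar map with two affine pieces, and that for \eqref{eq:f} they fail to do so only in codimension one. The examples exist for all determinants allowed in $\cR$, so they are not an effect of strong dissipation. They arise from the competition between \eqref{eq:future} and \eqref{eq:past}: whether a periodic orbit exists depends mainly on its future, but when $\beta$ is very well approximated its past decides.

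Several questions are not settled here. We have not described $E$ explicitly. Besides the points $\xi_\beta$ it should contain crises such as the one computed in \cite{GhSi22b}, and it would be interesting to know whether every map in $\cR$ with no attractor has a Sturmian orbit touching $\Sigma$. Away from the points $\xi_0$ of \S\ref{sec:horseshoe} we have not counted the attractors. Nor have we shown that the non-attracting chain classes are transitive. Finally, boxes are useful because curves separate the plane and $f$ is invertible, so non-invertible and higher-dimensional maps will need a different approach.

\begin{thebibliography}{99}
\setlength{\itemsep}{0pt}

\bibitem{BaYo98} S.~Banerjee, J.A.~Yorke, and C.~Grebogi. Robust chaos. {\em Phys. Rev. Lett.}, 80(14):3049--3052, 1998.

\bibitem{BaBr92} J.~Banks, J.~Brooks, G.~Cairns, G.~Davis, and P.~Stacey. On Devaney's definition of chaos. {\em Amer. Math. Monthly}, 99(4):332--334, 1992.

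\bibitem{BoLi13} C.~Bonatti, M.~Li, and D.~Yang. On the existence of attractors. {\em Trans. Amer. Math. Soc.}, 365:1369--1391, 2013.

\bibitem{BoDe21} P.~Boyland, A.~de Carvalho, and T.~Hall. Natural extensions of unimodal maps: virtual sphere homeomorphisms and prime ends of basin boundaries. {\em Geom. Topol.}, 25:111--228, 2021.

\bibitem{Bu09} J.~Buzzi. Maximal entropy measures for piecewise affine surface homeomorphisms. {\em Ergodic Theory Dynam. Systems}, 29:1723--1763, 2009. arXiv:0709.2010.

\bibitem{CaLi98} Y.~Cao and Z.~Liu. Strange attractors in the orientation-preserving Lozi map. {\em Chaos Solitons Fractals}, 9:1857--1863, 1998.

\bibitem{Co78} C.~Conley. {\em Isolated Invariant Sets and the Morse Index.} Amer. Math. Soc., 1978.

\bibitem{GhSi22a} I.~Ghosh and D.J.W.~Simpson. Renormalisation of the two-dimensional border-collision normal form. {\em Int. J. Bifurcation Chaos}, 32(12):2250181, 2022. arXiv:2109.09242.

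\bibitem{GhSi22b} I.~Ghosh and D.J.W.~Simpson. Robust Devaney chaos in the two-dimensional border-collision normal form. {\em Chaos}, 32:043120, 2022. arXiv:2111.12893.

\bibitem{GlSi19} P.A.~Glendinning and D.J.W.~Simpson. Constructing robust chaos: invariant manifolds and expanding cones. arXiv:1906.11969, 2019.

\bibitem{GlSi19b} P.A.~Glendinning and D.J.W.~Simpson. Robust chaos and the continuity of attractors. arXiv:1906.11974, 2019.

\bibitem{Ka80} A.~Katok. Lyapunov exponents, entropy and periodic orbits for diffeomorphisms. {\em Publ. Math. IH\'ES}, 51:137--173, 1980.

\bibitem{Ku22} P.~Kucharski. Strange attractors for the family of orientation preserving Lozi maps. arXiv:2211.10296, 2022.

\bibitem{Ku26} P.~Kucharski. Maximal attractors for perturbations of unimodal maps near a homoclinic tangency. arXiv:2608.18761, 2026.

\bibitem{Mi80} M.~Misiurewicz. Strange attractors for the Lozi mappings. {\em Ann. New York Acad. Sci.}, 357:348--358, 1980.

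\bibitem{MoHe40} M.~Morse and G.A.~Hedlund. Symbolic dynamics II. Sturmian trajectories. {\em Amer. J. Math.}, 62:1--42, 1940.

\bibitem{NuYo92} H.E.~Nusse and J.A.~Yorke. Border-collision bifurcations including ``period two to period three'' for piecewise smooth systems. {\em Phys. D}, 57:39--57, 1992.

\bibitem{Ou22} D.-S.~Ou. Critical points in higher dimensions, I: Reverse order of periodic orbit creations in the Lozi family. Preprint, 2022.

\bibitem{Ro99} C.~Robinson. {\em Dynamical Systems: Stability, Symbolic Dynamics, and Chaos.} CRC Press, 2nd edition, 1999.

\end{thebibliography}

\end{document}
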